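# Small cuts in Cayley graphs, and detecting splittings over finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if a finitely presented group has more than one end, then two ends of its Cayley graph are separated by a set of edges whose size is computably bounded in terms of the presentation and the orders of the finite subgroups. The proof uses Dunwoody's structure tree and two pigeonhole arguments. It gives a short proof of the theorem of Dahmani and Groves that splittings over finite groups can be detected in groups hyperbolic relative to abelian subgroups.

## 1. Introduction

We give a new proof of the main theorem of [DG].

**Theorem 1 (Dahmani–Groves).** *There is an algorithm which, given a finite presentation of a group that is hyperbolic relative to abelian subgroups, decides whether the group splits nontrivially over a finite subgroup.*

### Previous results

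Gerasimov proved the hyperbolic case (unpublished). Dahmani and Groves extended his method, which certifies that the boundary is connected. Their proof needs a relative version of the Bestvina–Mess condition and a reduction of that condition to a finite ball. It also needs Bowditch's deep theorems on cut points of boundaries, on peripheral splittings, and on the accessibility of such splittings.

Touikan [To] decides whether a finitely presented group with solvable word problem and no 2-torsion is a free product. His seventy-page paper develops a version of the Rips machine and the Makanin–Razborov elimination process. Because of the torsion hypothesis, it does not give Theorem 1 in full. See the introduction of [Ma] for a recent account of these results.

### What is new

Call a subset $A$ of a finitely generated group a *cut* if $A$ and its complement are infinite and the set $\partial A$ of Cayley graph edges joining them is finite. A group has more than one end exactly when it has a cut. By Stallings' theorem, this holds exactly when it splits nontrivially over a finite subgroup.

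**Theorem 2.** *There is a computable function $\beta(N,k)$ with the following property. Let $G=\langle S\mid R\rangle$, where $|S|,|R|\le N$ and all relators have length three. Suppose that all finite subgroups of $G$ have order at most $k$. If $G$ has a cut, then it has a cut $A$ with $|\partial A|\le\beta(N,k)$.*

Relators need not be reduced, so any finite presentation can be put in this form by adding generators.

**Corollary 3.** *There is an algorithm which, given a finite presentation of a group, a solution to its word problem, and a bound on the orders of its finite subgroups, decides whether the group splits nontrivially over a finite subgroup.*

To my knowledge, both statements are new. Corollary 3 allows 2-torsion. Unlike Touikan's theorem, it requires a bound on finite subgroups.

The proof uses no boundaries, $\mathbb R$-trees, elimination process or accessibility theorem. Relative hyperbolicity appears only in the last section, where it supplies the word problem and the bound $k$, by the same preprocessing with which [DG] begins.

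### Outline and sources

A smallest cut gives an action on a tree (§2). Minimality prevents the generators from following a periodic line in the tree for many periods (§3). It follows that $G$ has a presentation of bounded size adapted to each scale in the tree (§4). If the cut were very large, two scales would have the same presentation, and the resulting automorphism would shrink the cut (§5).

Several ideas are borrowed. Lemma 5 is an analogue, for cuts, of Bulitko's bound on the exponent of periodicity in word equations [Bu]; periodicity bounds are also central to [To]. Section 4 is inspired by the factorizations of solutions of word equations due to Plandowski and Rytter [PR, Pl], and by the treatment of triangles mapped to trees by Dunwoody [Du2] and Delzant [De]. Shortening by an automorphism is familiar from the work of Makanin, Razborov and Rips–Sela. No result of these works is used in the proofs.

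## 2. Minimal cuts

In §§2–5, $G$ is as in Theorem 2 and has a cut. A quantity is *bounded* if it is at most a computable function of $N$ and $k$.

Let $X$ be the Cayley graph, with one edge from $g$ to $gs$ for each $g\in G$ and $s\in S$. The group $G$ acts freely on $X$. The closed paths that read relators are called *triangles*. They form at most $N$ orbits and normally generate $\pi_1X$.

Let $n$ be the least value of $|\partial A|$ over all cuts. Call a cut *minimal* if it attains this value. Our aim is to bound $n$.

**Lemma 4.** *If $A$ is a minimal cut, then any two edges of $\partial A$ are joined by a chain of edges of $\partial A$ in which consecutive edges are sides of a common triangle.*

*Proof.* Let $D\subseteq\partial A$ be an equivalence class for this relation. Every triangle has an even number of sides in $D$, so $D=\partial B$ for some $B\subseteq G$. Then $\partial A\setminus D=\partial(A\triangle B)$. If $D\ne\partial A$, both these edge sets have fewer than $n$ elements. So each of $B$ and $A\triangle B$ is finite or cofinite, and hence so is $A$, a contradiction. ∎

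We use one classical result, which underlies the standard short proof of Stallings' theorem.

**Dunwoody's theorem.** *There are a minimal cut $A$, an edge-transitive action of $G$ on a tree $T$ (possibly with inversions), a vertex $o$ and an edge $\varepsilon$ of $T$ such that*

$$A=\{g\in G: go\text{ lies on a given side of }\varepsilon\}.$$

Indeed, some minimal cut is nested with all its translates [Du1]. A short proof is in [Kr, Theorem 3.3]; it is stated for simple graphs, a case to which one reduces by subdividing edges. The tree $T$ is the tree dual to these translates [DD, §II.1].

Fix such $A,T,o,\varepsilon$, and give the edges of $T$ length one. By transitivity, every edge of $T$ determines a minimal cut in the same way. The stabilizer of $\varepsilon$ preserves the finite set $\partial A$, so it is finite, of order $\kappa\le k$.

Let $\alpha$ be an automorphism of $G$. The edge from $g$ to $gs$ lies in $\partial(\alpha^{-1}A)$ exactly when $\alpha(g)^{-1}\varepsilon$ is an edge of $[o,\alpha(s)o]$. Therefore

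$$|\partial(\alpha^{-1}A)|=\kappa\sum_{s\in S}d_T(o,\alpha(s)o).\tag{1}$$

Extend $g\mapsto go$ to an equivariant map $f:X\to T$ that sends each edge linearly onto a geodesic, possibly a single point. Lengths along an edge of $X$ are always measured in its image. By (1) with $\alpha=\mathrm{id}$, every edge has length at most $n$.

The image of a triangle is a tripod. It has a *centre* and three *legs*, possibly of length zero. Each leg is covered by the two sides meeting at the corresponding corner.

## 3. Periodicity is bounded

Put $Q=4^{12kN}$ and $E=(4k+4)Q+1$.

**Lemma 5.** *Let $c\in G$ act hyperbolically on $T$, with axis $L$ and translation length $p$. Then $f(e)\cap L$ has length at most $Ep$ for every edge $e$ of $X$.*

*Proof.* We may assume that $p$ is least among the hyperbolic elements with axis $L$. Then $\langle c\rangle$ has index at most $2k$ in the stabilizer $G_L$ of $L$.

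*Step 1: a height function.* Suppose that $u:G\to\mathbb Z$ satisfies $u(cg)=u(g)+m$ for all $g$. Call $m$ the *period* of $u$. Let $du(e)$ be the increment of $u$ along an oriented edge $e$. Let $\|du\|$ be the sum of $|du|$ over the $\langle c\rangle$-orbits of edges.

If $m\neq0$, each set $\{u\ge j\}$ is infinite and has infinite complement. Counting in two ways the $\langle c\rangle$-orbits of pairs $(e,j)$ with $e\in\partial\{u\ge j\}$ gives

$$\|du\|=\sum_{j=1}^{|m|}|\partial\{u\ge j\}|\ \ge\ n\qquad(m\ne0).\tag{2}$$

Identify $L$ with $\mathbb R$ so that its vertices are the integers and $c$ adds $p$. Let $\pi:T\to L$ be the nearest-point projection, and set

$$h(g)=\lfloor \pi(go)/p\rfloor .$$

The function $h$ has period $1$, and $\{h\ge1\}$ is the minimal cut determined by the edge $[p-1,p]$. So $\|dh\|=n$.

Let $M=\max_e|dh(e)|$. The length of $f(e)\cap L$ is less than $(M+1)p$, so it suffices to prove that $M\le(4k+4)Q$. Suppose that $M>(4k+4)Q$.

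*Step 2: few triangles matter.* We first show that if $gL\cap L$ contains a segment of length $(k+1)p$, then $gL=L$. Choose $c'=gc^{\pm1}g^{-1}$ translating in the same direction as $c$ along this segment. The elements $c^{-i}c'^{\,i}$, for $0\le i\le k$, all fix its first edge, so two of them coincide. Thus $c^j=c'^{\,j}$ for some $j>0$, and the two axes agree.

Consequently, for a segment $\sigma\subset T$ of length $(k+1)p$, the set $\{g:g\sigma\subset L\}$ is empty or a single right coset of $G_L$.

Call a triangle *special* if $h$ takes three distinct values on its vertices and $|dh|\ge2k+3$ on some side. The vertices of a special triangle project to three distinct points of $L$. The middle one is the centre of the tripod, and the outer two are more than $(2k+2)p$ apart. Hence some leg begins, at the centre, with a segment of length $(k+1)p$ contained in $L$.

There are at most $3N$ orbits of pairs (triangle, leg) under $G$, and $[G_L:\langle c\rangle]\le2k$. So there are at most $6kN$ orbits of special triangles under $\langle c\rangle$.

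*Step 3: rounding.* From each such orbit take one triangle, and record the values of $dh$ on two of its sides. This gives at most $12kN$ integers. By Dirichlet's simultaneous approximation theorem, there is an integer $q$ with $1\le q\le Q$ such that $qt/M$ is at distance less than $1/4$ from an integer for every recorded value $t$.

For $t\in\mathbb Z$, let $\varphi(t)$ be the integer nearest to $qt/M$, with ties rounded towards zero. The function $\varphi$ is odd. We claim that $\varphi\circ dh$ sums to zero around every triangle. There are three cases.

- If $h$ takes at most two values on the triangle, the increments are $t,-t,0$ in some order, and the claim follows from oddness.
- If $|dh|\le2k+2$ on all three sides, then all three terms vanish, since $q(2k+2)/M<1/2$.
- Otherwise the triangle is special. The three numbers $q\,dh/M$ sum to zero, and two of them are less than $1/4$ from integers. So their nearest integers also sum to zero.

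Hence $\varphi\circ dh=du$ for some $u:G\to\mathbb Z$. Since $du$ is $c$-invariant, $u$ has a period $m$, and $h-u$ has period $1-m$.

As $\varphi(t)$ lies between $0$ and $t$, we have

$$\|du\|+\|d(h-u)\|=\|dh\|=n.$$

Both summands are positive, because $0<\varphi(M)=q<M$. So both are less than $n$. One of $m$ and $1-m$ is nonzero, which contradicts (2). ∎

## 4. A bounded presentation at every scale

**Proposition 6.** *There is an integer $C$, computable from $N$ and $k$, such that for every integer $r$ with $1\le r\le n$ the group $G$ has a generating set $S_r$ with the following properties.*

1. *$|S_r|\le C$, and $G$ has a presentation on $S_r$ with relators of length at most $C$.*
2. *Each $s\in S$ is a product of at most $Cn/r$ elements of $S_r$.*
3. *$d_T(o,go)\le Cr$ for all $g\in S_r$.*

We prove this by partly folding $X$ to get a graph $Y$, and reading off a presentation from the action of $G$ on $Y$. Fix $r$. All constructions below are $G$-equivariant, and all bounds are independent of $r$ unless $r$ appears in them.

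### The graph $Y$

For each triangle and each leg of its tripod, consider the points of the leg at distance at least $r$ from both ends of the leg. Over each such point, identify the two points of $X$ on the two sides covering that leg. We call this *zipping*. Legs shorter than $2r$ are left alone.

Let $\sim$ be the equivalence relation generated by zipping, and put $Y=X/{\sim}$. The map $f$ factors through $Y$.

A point on an edge of $X$, at distance at least $r$ from both ends of the edge, has a *window*: the image in $T$ of the subsegment of length $2r$ centred at the point. Two points that are zipped together have the same window. Therefore:

> **(W)** A point without a window, such as a vertex of $X$, is equivalent only to itself. Equivalent points with windows have the same window.

The *anchors* of an edge of positive length are its two endpoints, together with its points lying over the centres of the triangles of which it is a side. A *seed* is a point of such an edge at distance exactly $r$ from one of that edge's anchors. Regard each anchor or seed as belonging to its edge. There are then at most $5N$ orbits of anchors and at most $10N$ orbits of seeds. In particular, each edge has at most $10N$ seeds.

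*Mark* the vertices of $X$ and all points equivalent to seeds. Marked points lie over vertices of $T$, so they divide each edge into finitely many *arcs*. An edge of length zero is a single arc.

The endpoints of each zipped interval are seeds, and zipping preserves the set of marked points. So zipping identifies whole arcs with whole arcs, compatibly with $f$. Thus $Y$ is a connected graph whose vertices are the classes of marked points and whose edges are the classes of arcs. It has at most $D=10N+1$ orbits of vertices.

**Claim A.** *A subsegment of an edge of $X$ of length at most $2r$ contains at most $K=20N(E+1)+10N+2$ marked points.*

*Proof.* Let $e$ be the edge. By (W), its marked points without windows are seeds or endpoints of $e$. There are at most $10N+2$ of these.

Every other marked point has the window of a seed. Orient these windows along $e$. They fall into at most $20N$ orbits of oriented segments.

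Suppose that two marked points at distance $p$, with $0<p\le2r$, have oriented windows in the same orbit. Then some $c\in G$ shifts the first window by $p$ along the geodesic $f(e)$. So $c$ is hyperbolic with translation length $p$, and its axis contains that window. Lemma 5 gives $2r\le Ep$. Hence each orbit accounts for at most $E+1$ points of the subsegment. ∎

**Claim B.** *Every arc has length at most $2r$, and $Y$ has bounded degree.*

*Proof.* Take an arc of positive length. Choose a point $x$ in it such that $t=f(x)$ is the midpoint of an edge of $T$. The set $f^{-1}(t)$ has one point on each edge of $\partial A'$, where $A'$ is the minimal cut determined by that edge of $T$.

Since $G$ is transitive on the edges of $T$, some point of $f^{-1}(t)$ is at distance $1/2$ from an endpoint of its edge. By Lemma 4, we can walk from $x$ to that point within $f^{-1}(t)$, crossing one triangle at each step. As long as the current point is at distance at least $r$ from all anchors of its edge, it is zipped to the next point. Hence $x$ is equivalent to a point at distance less than $r$ from an anchor.

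Since seeds are marked, the arc containing this point lies in the closed $r$-neighbourhood of that anchor in its edge. This proves the length bound. By Claim A, it also shows that $Y$ has at most $5NK+N$ orbits of edges, where the term $N$ accounts for edges of length zero.

By (W), the stabilizer of a vertex of $Y$ is trivial or preserves a window, so it has order at most $2k$. Hence every vertex has degree at most $4k(5NK+N)$. ∎

**Claim C.** *One can make $Y$ simply connected by attaching discs along loops with at most $6K$ edges.*

*Proof.* View a triangle $\Delta$ as an abstract circle made of three sides, and perform only its own zipping. The result $\Delta'$ consists of a central circle and, for each zipped leg, a circle at the corner, joined to the central one by the zipped interval.

A corner circle consists of two subsegments of sides, each of length $r$. The central circle consists of at most six subsegments of sides, each of length at most $2r$. By Claim A, each of these circles maps to a loop with at most $6K$ edges in $Y$. Attach discs along all these loops, for all triangles, to obtain a complex $\widehat Y$.

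Every loop in every $\Delta'$ is null-homotopic in $\widehat Y$. This has two consequences.

- Every triangle, and therefore every loop in $X$, has null-homotopic image in $\widehat Y$.
- Any two equivalent marked points are joined in $X$ by a path whose image in $\widehat Y$ is a null-homotopic loop. For a single zip, take a path in the triangle concerned. In general, concatenate such paths.

Given an edge loop in $Y$, lift its edges to arcs and join consecutive arcs by these paths. We obtain a loop in $X$ whose image is homotopic in $\widehat Y$ to the given loop. So $\widehat Y$ is simply connected. ∎

### Proof of Proposition 6

What remains is the Švarc–Milnor argument. Let $d_Y$ be the graph metric in which each edge of $Y$ has length one. Let $y$ be the image of $1\in G$; its stabilizer is trivial. Put

$$S_r=\{g\in G:d_Y(y,gy)\le2D+1\}.$$

By Claim B, this symmetric set has bounded size, and its elements move $o$ by at most $2r(2D+1)$. This gives property 3.

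Since $Y$ is connected and has at most $D$ orbits of vertices, we can choose for each vertex $v$ an element $g_v$ with $d_Y(v,g_vy)\le D$. Take $g_v=g$ when $v=gy$. Label each oriented edge from $v$ to $w$ by $g_v^{-1}g_w\in S_r$. A path from $gy$ to $g'y$ then spells a word representing $g^{-1}g'$.

By Claim A, the edge of $X$ from $1$ to $s$ has at most $K\lceil n/2r\rceil\le Kn/r$ arcs. This gives property 2, and shows that $S_r$ generates $G$.

Let $H$ be the group with generators $S_r$ and with all relations of length at most $\max(6K,2D+2)$ that hold in $G$. By Claim C, every closed path in $Y$ spells a word that is trivial in $H$.

Suppose that $s_1\cdots s_m=1$ in $G$, with $s_i\in S_r$. A geodesic from $s_1\cdots s_{i-1}y$ to $s_1\cdots s_iy$ spells a word of length at most $2D+1$. This word equals $s_i$ in $G$, and hence in $H$. These geodesics form a closed path, so $s_1\cdots s_m=1$ in $H$. Thus $H\to G$ is an isomorphism, which gives property 1. ∎

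## 5. Proof of Theorem 2

Let $P$ be the number of presentations with generators $x_1,\dots,x_m$, where $m\le C$, and with a set of relators of length at most $C$. Put

$$\Lambda=kNC^2+1,\qquad \beta(N,k)=\Lambda^P.$$

Suppose that $n>\Lambda^P$. Apply Proposition 6 at the $P+1$ scales $1,\Lambda,\dots,\Lambda^P$, numbering each generating set arbitrarily. Two of these scales, say $r>r'$, give the same presentation. So some automorphism $\alpha$ of $G$ carries $S_r$ onto $S_{r'}$.

For $s\in S$, the element $\alpha(s)$ is then a product of at most $Cn/r$ elements of $S_{r'}$, each of which moves $o$ by at most $Cr'$. By (1),

$$|\partial(\alpha^{-1}A)|\ \le\ kN\cdot\frac{Cn}{r}\cdot Cr'\ \le\ \frac{kNC^2}{\Lambda}\,n\ <\ n.$$

But $\alpha^{-1}A$ is infinite and has infinite complement. This contradicts the definition of $n$. ∎

## 6. The algorithms

### Proof of Corollary 3

Make all relators have length three. Let $N$ bound the numbers of generators and relators, and let $k$ be the given bound on finite subgroups. Put $\rho=\max(\beta(N,k),k)$, and let $B_\rho$ be the ball of radius $\rho$ about $1$ in the ordinary word metric. We claim that $G$ has a cut if and only if the following holds.

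> **(∗)** There is a set $A\subseteq G$ such that every edge of $\partial A$ has both ends in $B_\rho$, and both $A$ and its complement contain an element of length $2\rho+1$.

Suppose that $G$ has a cut, and let $A$ be a minimal one. By Lemma 4 and Theorem 2, $\partial A$ is a connected subgraph with at most $\rho$ edges. After a translation, it lies in $B_\rho$. Both $A$ and its complement contain elements of length greater than $2\rho$. A geodesic from such an element to $1$ cannot cross $\partial A$ before it reaches $B_\rho$. So (∗) holds.

Conversely, assume (∗). Then $|G|>k$, so $G$ is infinite, and every vertex of its Cayley graph lies on a bi-infinite geodesic. Take such a geodesic through an element $x\in A$ of length $2\rho+1$. If $A$ were finite, both rays from $x$ would meet $B_\rho$, each after at least $\rho+1$ steps. This would give two points of $B_\rho$ at distance at least $2\rho+2$, which is impossible. So $A$ is infinite. The same argument applies to its complement, so $A$ is a cut.

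Finally, (∗) is a finite check in the ball of radius $2\rho+1$, which we can construct using the word problem. List the sets of edges in $B_\rho$ that contain an even number of sides of every triangle. These are exactly the sets of the form $\partial A$ contained in $B_\rho$. For each of them, the side on which a vertex lies is given by the parity of the number of crossings along any path from $1$.

By Stallings' theorem, this check decides whether $G$ splits nontrivially over a finite subgroup. ∎

### Proof of Theorem 1

We must compute a solution to the word problem and a bound $k$. We use the following standard inputs, as [DG, §2.2] does.

- Given a finite presentation of a group $G$ that is hyperbolic relative to abelian subgroups, Dahmani's algorithm [Da, Theorems 0.1 and 0.2] finds generators and presentations of abelian parabolic subgroups $P_1,\dots,P_l$, and a constant for a linear relative isoperimetric inequality.
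- These data yield a solution to the word problem in $G$ [Fa]. They also yield an integer $\delta$ such that the cusped graph is $\delta$-hyperbolic ([GM, Theorem 3.24] and [BH, III.H.2.9]).

Recall that the cusped graph is built from a Cayley graph whose generating set contains generators of each $P_i$. One attaches a *horoball* to each coset $gP_i$. This has a copy of the coset at each depth $j\ge0$, with depth zero lying in the Cayley graph. Vertical edges join copies of the same point at consecutive depths. Horizontal edges at depth $j$ join points whose distance in the word metric of $P_i$ is at most $2^j$.

Let $F\le G$ be finite. By the quasi-centre lemma [BH, III.Γ.3.3], there is a vertex $v$ of the cusped graph that every element of $F$ moves by at most $a=4\delta+2$.

If $v$ has depth greater than $a$, then $F$ preserves the horoball containing $v$. So $F$ is conjugate into the torsion subgroup of some $P_i$, whose order is computable.

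Otherwise $v$ is within distance $a$ of a vertex $g$ of depth zero, and the elements of $F$ move $g$ by at most $3a$. A path of length at most $3a$ starting at $g$ stays at depth at most $3a$. So $g^{-1}Fg$ lies in the ball of radius $3a\cdot2^{3a}$ in the word metric of $G$.

In both cases $|F|$ is at most a computable number $k$. (An explicit bound is also given in [Bo].) Now apply Corollary 3. ∎

**Remark.** When the answer is yes, a splitting can be found by enumerating presentations. Its vertex groups are finitely presented, and they inherit the solution to the word problem and the bound $k$. So Corollary 3 can be iterated to find the Dunwoody and Grushko decompositions, as in [DG, §5.2].
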